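# A short proof that properads are labelled cospan categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beardsley and Hackney proved Steinebrunner's conjecture that the 2-category of coloured properads is biequivalent to the 2-category of labelled cospan categories. We give a direct, elementary proof, which includes the non-invertible 2-cells and the strict form of the theorem. We build the envelope of a properad by collapsing the components of graphs. Its universal property, applied twice, identifies the 1-cells and 2-cells.

## 1. Introduction

We prove the following theorem. The terms are defined in §2.

**Theorem.** *The envelope construction gives*

1. *a strict 2-equivalence $\mathrm{Env}\colon\mathbf{Ppd}\to\mathbf{SLCC}$ from properads to strict labelled cospan categories;*
2. *a biequivalence $\mathrm{Env}\colon\mathbf{Ppd}\to\mathbf{LCC}$ from properads to labelled cospan categories.*

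**Previous work.** Steinebrunner [St] introduced labelled cospan categories and conjectured that they are the same as properads. Beardsley and Hackney [BH] proved both statements above. Their proof has four stages:

- It replaces properads by Segal presheaves on level graphs, using the nerve theorem of [HRY] and the ∞-categorical comparison theorems of Chu and Hackney [CH].
- It constructs the nerve of the envelope by Kan extension, and then its tensor product and symmetry.
- It recovers a presheaf from a strict labelled cospan category by constructing faces and degeneracies and checking the simplicial identities.
- It strictifies labelled cospan categories and their functors.

Barkan and Steinebrunner [BS] proved an ∞-categorical version using equifibered maps of $\mathbb E_\infty$-monoids, again together with [CH]. Their work recovers statement 2 for invertible 2-cells. Kaufmann and Monaco [KM] have related results on unique factorization categories. I know of no other proofs.

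**What is new.** The contribution is the proof, which needs none of the four stages and none of the comparison theorems just mentioned. Apart from elementary category theory, it uses only coherence for symmetric monoidal categories and functors.

The idea is as follows. The envelope is a quotient of a category of graphs, so it inherits its symmetric monoidal structure. Given a labelled cospan category $\pi\colon C\to\mathrm{Csp}$, we apply the universal property of $\mathrm{Env}\,P$ once with target $C$ and once with target $\mathrm{Csp}$. This shows that maps $\mathrm{Env}\,P\to C$ over $\mathrm{Csp}$ amount to maps from $P$ to the properad $KC$ of connected objects and morphisms of $C$. Steinebrunner's axioms then say that $\mathrm{Env}\,KC\to C$ is an equivalence.

Several ingredients are known, and we prove them again here. Lemma 1 is the evaluation of string diagrams of Joyal and Street [JS]. The free prop on a properad goes back to Vallette [V]. That naturality can be tested on connected morphisms is observed in [BH, §6]. The decomposition argument in Lemma 5 is from [St, §2.1].

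## 2. Definitions

Properads and the domains of labelled cospan categories are small. Monoidal functors are strong. *Permutative* means symmetric and strict monoidal.

### Unordered tensor products

For a finite family $(c_a)_{a\in A}$ of objects of a symmetric monoidal category, write $c_A=\bigotimes_{a\in A}c_a$. To form it, fix an order on $A$ (the usual one if $A=\{1,\dots,n\}$) and bracket from the left.

By coherence ([M, Chapter XI], [E]), there are canonical natural isomorphisms of three kinds: those induced by bijections of index sets, $c_{A\sqcup B}\cong c_A\otimes c_B$, and $f(c_A)\cong (fc)_A$ for a symmetric monoidal functor $f$. A composite of these depends only on the underlying bijection of index sets. We suppress these isomorphisms.

### Graphs

A *graph* $G$ consists of finite sets $V$ of vertices and $E$ of edges, with subsets $\mathrm{in}(v),\mathrm{out}(v)\subseteq E$ for $v\in V$. Each edge enters at most one vertex and leaves at most one vertex, and there are no directed cycles (compare [K]).

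The set $\mathrm{in}(G)$ consists of the edges leaving no vertex, and $\mathrm{out}(G)$ of those entering no vertex. An isolated edge belongs to both. The set of components $\pi_0G$ is the quotient of $V\sqcup E$ by incidence, and $G$ is *connected* if $\pi_0G$ is a point. A *corolla* is a connected graph with one vertex.

We use three operations:

- disjoint union $G\sqcup H$;
- gluing $H\circ G$ along a bijection $\mathrm{out}(G)\cong\mathrm{in}(H)$;
- substitution $G\{H_v\}$, which replaces each vertex $v$ by a connected graph $H_v$, along bijections $\mathrm{in}(v)\cong\mathrm{in}(H_v)$ and $\mathrm{out}(v)\cong\mathrm{out}(H_v)$.

Substitution does not change the inputs or outputs of $G$. Since each $H_v$ is connected, it does not change $\pi_0G$ either.

### Properads

We use the standard unbiased definition of a properad, as an algebra for the monad of connected graphs ([HRY, Chapter 3], [K]). Written out, it is as follows.

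A properad $P$ has a set of colours. For finite coloured sets $A,B$ it has a set of operations $P(A;B)$, functorial in colour-preserving bijections. Either of $A,B$ may be empty, or both. We write $c_a$ for the colour of $a$.

A *$P$-graph* is a graph with coloured edges and a label $p_v\in P(\mathrm{in}(v);\mathrm{out}(v))$ at each vertex. Every connected $P$-graph has a composite $|G|\in P(\mathrm{in}(G);\mathrm{out}(G))$, invariant under isomorphism of $P$-graphs. We say that $G\{H_v\}$ *refines* a $P$-graph $G$ if $|H_v|=p_v$ for all $v$. The axioms are:

- **(P1)** The composite of a corolla is its label.
- **(P2)** If $G$ is connected and $G'$ refines $G$, then $|G'|=|G|$.

The identity operations are the composites of single edges. Maps of properads act on colours and operations, and preserve transport along bijections and composites.

A *natural transformation* $\gamma\colon F\Rightarrow F'$ of maps $P\to Q$ is a family of unary operations $\gamma_c\in Q(Fc;F'c)$ such that

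$$
F'p\circ(\gamma_{c_a})_{a\in A}=(\gamma_{c_b})_{b\in B}\circ Fp
\qquad\text{for all }p\in P(A;B).\tag{N}
$$

The two sides are the composites of the connected graphs obtained by attaching the $\gamma$'s to all inputs of $F'p$, respectively all outputs of $Fp$. Transformations are composed and whiskered componentwise. This is the 2-category $\mathbf{Ppd}$ of [BH].

### Labelled cospan categories

The category $\mathrm{Csp}$ has finite sets as objects and isomorphism classes of cospans $A\to X\leftarrow B$ as morphisms. Composition is pushout and the tensor product is disjoint union. Let $\mathrm{Csp}_0$ be its permutative skeleton on the sets $\{1,\dots,n\}$, called $C(\ast)$ in [BH].

A cospan is *connected* if $X$ is a point, and *reduced* if $A\sqcup B\to X$ is onto. We need two facts.

- **(C1)** There is exactly one connected cospan between any two finite sets.
- **(C2)** A cospan is invertible if and only if both legs are bijections. In particular, a cospan between singletons is invertible if and only if it is connected.

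For the nontrivial direction of (C2), let $A\to X\leftarrow B$ and $B\to Y\leftarrow A$ be mutually inverse. All four legs are then injective. So $X$ embeds in both $X\sqcup_BY\cong A$ and $Y\sqcup_AX\cong B$, and its legs are bijections by counting.

Let $\pi\colon C\to\mathrm{Csp}$ be a symmetric monoidal functor. An object $c$ is *connected* if $\pi c$ is a singleton. A morphism is *connected* or *reduced* if its cospan is. By (C2), these properties are invariant under isomorphism. Write $C^{\mathrm r}(c,d)$ for the reduced morphisms, and $C_s(c,d)$ for the morphisms over a cospan $s$.

The pair $(C,\pi)$ is a *labelled cospan category* if the following hold.

- **(L1)** Every object $c$ is isomorphic to a tensor product of $\#\pi c$ connected objects.
- **(L2)** The commutative monoid $C(\mathbf1,\mathbf1)$, in which $\circ$ and $\otimes$ agree, is free on its connected elements.
- **(L3)** The map $\otimes\colon C^{\mathrm r}(c,d)\times C(\mathbf1,\mathbf1)\to C(c,d)$ is bijective.
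- **(L4)** For reduced $s,s'$, the map $\otimes\colon C_s(c,d)\times C_{s'}(c',d')\to C_{s\sqcup s'}(c\otimes c',d\otimes d')$ is bijective.

Axiom (L4) is the pullback axiom of [St, BH], stated fibrewise.

A 1-cell $(C,\pi)\to(C',\pi')$ of $\mathbf{LCC}$ is a symmetric monoidal functor $f$ with a monoidal isomorphism $\alpha\colon\pi'f\cong\pi$. A 2-cell is a monoidal natural transformation $\gamma$ such that $\pi'\gamma$ is invertible.

A *strict* labelled cospan category is a strict symmetric monoidal functor $\pi\colon C\to\mathrm{Csp}_0$ satisfying (L1)–(L4), where $C$ is permutative and its monoid of objects is free on the connected objects. The 1-cells of $\mathbf{SLCC}$ are the strict symmetric monoidal functors with $\pi'f=\pi$. The 2-cells are the monoidal transformations with $\pi'\gamma=\mathrm{id}$. Composition with $\mathrm{Csp}_0\to\mathrm{Csp}$ gives a 2-functor $\mathbf{SLCC}\to\mathbf{LCC}$.

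## 3. Evaluating graphs

Let $C$ be a symmetric monoidal category. Let $UC$ have the objects of $C$ as colours, and put $UC(A;B)=C(c_A,c_B)$.

**Lemma 1.** *Every $UC$-graph $G$, connected or not, has a value $\langle G\rangle\colon c_{\mathrm{in}(G)}\to c_{\mathrm{out}(G)}$. Values are invariant under isomorphism, are preserved by symmetric monoidal functors, and satisfy the following.*

- *(a) The value of a corolla is its label. The value of a graph without vertices is the identity.*
- *(b) $\langle H\circ G\rangle=\langle H\rangle\circ\langle G\rangle$ and $\langle G\sqcup H\rangle=\langle G\rangle\otimes\langle H\rangle$.*
- *(c) $\langle G\{H_v\}\rangle=\langle G\rangle$ if $\langle H_v\rangle=p_v$ for all $v$.*

*Proof.* List the vertices as $v_1,\dots,v_n$ so that every edge between vertices points forwards. Put $E_0=\mathrm{in}(G)$ and
$$E_i=(E_{i-1}\setminus\mathrm{in}(v_i))\sqcup\mathrm{out}(v_i).$$
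Then $\mathrm{in}(v_i)\subseteq E_{i-1}$ and $E_n=\mathrm{out}(G)$. This cuts $G$ into *layers*, the $i$th being the corolla of $v_i$ together with the isolated edges $E_{i-1}\setminus\mathrm{in}(v_i)$. Define $\langle G\rangle$ to be the composite of the maps
$$p_{v_i}\otimes\mathrm{id}\colon c_{E_{i-1}}\to c_{E_i}.$$

Any two such listings are related by swaps of consecutive vertices with no edge between them. To see this, move the first vertex of one listing to the front of the other, and induct. If $u,v$ are two such consecutive vertices, their two steps compose to $p_u\otimes p_v\otimes\mathrm{id}$ in either order, by the interchange law. So $\langle G\rangle$ does not depend on the listing.

Invariance, preservation by functors and (a) are now immediate. For (b), list the vertices of $G$ before those of $H$. For (c), list the vertices of $H_{v_1}$, then those of $H_{v_2}$, and so on. The steps in the $i$th block compose to $\langle H_{v_i}\rangle\otimes\mathrm{id}=p_{v_i}\otimes\mathrm{id}$. ∎

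Thus $UC$ is a properad with $|G|=\langle G\rangle$, and a symmetric monoidal functor $f$ induces a properad map $Uf$. By (b), equation (N) for maps into $UC$ is the ordinary equation in $C$ in which each family of $\gamma$'s is read as a tensor product.

## 4. The envelope

Fix a properad $P$. Regard a word of $n$ colours as a colouring of $\{1,\dots,n\}$.

Let $\mathrm{Gr}\,P$ be the category whose objects are words. Its morphisms $A\to B$ are the isomorphism classes of $P$-graphs $G$ equipped with colour-preserving bijections $A\cong\mathrm{in}(G)$ and $B\cong\mathrm{out}(G)$. It is permutative under gluing and disjoint union, with graphs without vertices as identities and symmetries. Indeed, the two sides of each axiom are the same graph up to isomorphism. The assignment
$$G\longmapsto(A\to\pi_0G\leftarrow B)$$
is a strict symmetric monoidal functor $\mathrm{Gr}\,P\to\mathrm{Csp}_0$, because $\pi_0(H\circ G)=\pi_0G\sqcup_B\pi_0H$.

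A *labelled cospan* from $A$ to $B$ is a cospan $A\to X\leftarrow B$ with an operation $p_x\in P(A_x;B_x)$ for each $x\in X$, taken up to isomorphism. Here $A_x$ and $B_x$ are the fibres over $x$. Equivalently, it is a morphism of $\mathrm{Gr}\,P$ that is a disjoint union of corollas.

For a morphism $G$ of $\mathrm{Gr}\,P$, let $qG$ be the labelled cospan with apex $\pi_0G$ in which each component is labelled by its composite. By (P1), $q$ fixes labelled cospans, so every labelled cospan has the form $qG$.

**Lemma 2.** *Words and labelled cospans form a permutative category $\mathrm{Env}\,P$ for which $q\colon\mathrm{Gr}\,P\to\mathrm{Env}\,P$ is a strict symmetric monoidal functor. Forgetting labels gives a strict labelled cospan category $\pi_P\colon\mathrm{Env}\,P\to\mathrm{Csp}_0$.*

*Proof.* If $G'$ refines $G$, then each component of $G'$ refines the corresponding component of $G$, so $qG'=qG$ by (P2).

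Every $G$ refines $qG$. Hence, in $\mathrm{Gr}\,P$, the graph $H\circ G$ refines $qH\circ qG$, and $G\sqcup H$ refines $qG\sqcup qH$. It follows that $q(H\circ G)$ and $q(G\sqcup H)$ depend only on $qG$ and $qH$. So the permutative structure descends along $q$, and so does the functor to $\mathrm{Csp}_0$.

The monoid of words is free on the letters, which are the connected objects. This gives (L1) in its strict form. A labelled cospan $\varnothing\to\varnothing$ is a finite multiset of elements of $P(\varnothing;\varnothing)$, which gives (L2). Splitting the apex into the image of $A\sqcup B$ and its complement gives (L3). Finally, a reduced cospan $s=(A\to X\leftarrow B)$ has no nontrivial automorphisms, so

$$(\mathrm{Env}\,P)_s(A,B)=\prod_{x\in X}P(A_x;B_x).\tag{1}$$

This gives (L4). ∎

Let $\eta$ send a colour to the one-letter word, and an operation $p$ to the connected cospan labelled by $p$. Then $\langle\eta G\rangle=qG$ for every $P$-graph $G$, since this holds for layers and for graphs without vertices, and both sides respect gluing. For connected $G$ it says that $\langle\eta G\rangle=\eta|G|$. So $\eta\colon P\to U\mathrm{Env}\,P$ is a properad map.

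Write $\mathrm{SM}(-,-)$ for the category of symmetric monoidal functors and monoidal transformations.

**Lemma 3.** *For every symmetric monoidal category $C$, the restriction functor*
$$R\colon\mathrm{SM}(\mathrm{Env}\,P,C)\to\mathbf{Ppd}(P,UC),\qquad f\mapsto Uf\circ\eta,$$
*is fully faithful, and every $F\colon P\to UC$ equals $R\widehat F$ for some $\widehat F$. If $C$ is permutative, there is exactly one strict such $\widehat F$.*

*Proof.* Put $\widehat F(A)=(Fc)_A$ and $\widehat F(qG)=\langle FG\rangle$. If $G$ has components $G_x$, then Lemma 1(b) and the fact that $F$ preserves composites give

$$\widehat F(qG)=\bigotimes_{x\in\pi_0G}\langle FG_x\rangle=\bigotimes_{x\in\pi_0G}F|G_x|.\tag{2}$$

The right side depends only on $qG$, so $\widehat F$ is well defined. By Lemma 1(a) and (b), it is a symmetric monoidal functor with the canonical isomorphisms as constraints, and $R\widehat F=F$.

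If $C$ is permutative, these constraints are identities. The strict extension is unique because every labelled cospan is a tensor product of morphisms $\eta p$, composed with symmetries.

Now let $f,g\colon\mathrm{Env}\,P\to C$ be any symmetric monoidal functors. A family $\gamma_c\colon fc\to gc$ indexed by colours has exactly one extension to words that is compatible with the monoidal constraints, namely

$$\gamma_A=\bigotimes_{a\in A}\gamma_{c_a}.\tag{3}$$

The morphisms at which this extension is natural include the identities and symmetries, and they are closed under $\circ$ and $\otimes$. So it is natural if and only if it is natural at each $\eta p$. That condition is (N). Hence $R$ is fully faithful. ∎

## 5. The connected part

Let $(C,\pi)$ be a labelled cospan category. Let $KC\subseteq UC$ have the connected objects as colours and the connected morphisms $c_A\to c_B$ as operations.

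For a family of connected objects, identify $\pi(c_A)\cong\bigsqcup_{a\in A}\pi(c_a)$ with $A$. Then every $KC$-graph $G$ satisfies

$$\pi\langle G\rangle=\bigl(\mathrm{in}(G)\to\pi_0G\leftarrow\mathrm{out}(G)\bigr).\tag{4}$$

Indeed, if $G$ has no vertices, both sides are the identity. If $G$ is a layer, both are the disjoint union of the connected cospan $\mathrm{in}(v)\to\ast\leftarrow\mathrm{out}(v)$ and an identity. Both sides take gluing to composition, so (4) holds in general.

In particular, $\langle G\rangle$ is connected when $G$ is. So $KC$ is a subproperad of $UC$.

**Lemma 4.** *Restriction gives an equivalence $\mathbf{LCC}(\mathrm{Env}\,P,C)\to\mathbf{Ppd}(P,KC)$, and $\widehat F$ underlies a 1-cell for each $F\colon P\to KC$. If $C$ is strict, restriction gives an isomorphism $\mathbf{SLCC}(\mathrm{Env}\,P,C)\cong\mathbf{Ppd}(P,KC)$.*

*Proof.* Let $f\colon\mathrm{Env}\,P\to C$ be a symmetric monoidal functor. By Lemma 3 with target $\mathrm{Csp}$, a monoidal isomorphism $\alpha\colon\pi f\cong\pi_P$ amounts to a family of isomorphisms $\alpha_c\colon\pi fc\to\{1\}$ satisfying (N).

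If such a family exists, then $Rf$ lands in $KC$, because connectedness is invariant under isomorphism. Conversely, suppose that $Rf$ lands in $KC$. Then there is exactly one choice of each $\alpha_c$. The two sides of (N) are parallel connected cospans, so they are equal by (C1). Thus $f$ underlies a 1-cell, necessarily unique, if and only if $Rf$ lands in $KC$.

Let $\gamma$ be a monoidal transformation between two such functors. By (3), $\pi\gamma$ is invertible if and only if $\pi\gamma_c$ is invertible for every colour $c$. By (C2), this holds if and only if every $\gamma_c$ is connected, that is, lies in $KC$. The first assertion now follows from Lemma 3 with target $C$.

Suppose that $C$ and $f$ are strict. By the uniqueness in Lemma 3, $\pi f=\pi_P$ if and only if these functors agree on colours and operations. Since $\mathrm{Csp}_0$ has only one singleton, (C1) shows that this again means that $Rf$ lands in $KC$. Likewise, $\pi\gamma$ is the identity if and only if every $\gamma_c$ is connected. The second assertion follows from Lemma 3. ∎

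Let $\varepsilon\colon\mathrm{Env}\,KC\to C$ be the extension $\widehat F$ of the inclusion $F\colon KC\to UC$. By Lemma 4 it is a 1-cell of $\mathbf{LCC}$, and a 1-cell of $\mathbf{SLCC}$ if $C$ is strict.

**Lemma 5.** *The functor $\varepsilon$ is an equivalence of categories. If $C$ is strict, it is an isomorphism.*

*Proof.* By (L1), $\varepsilon$ is essentially surjective. If $C$ is strict, it is bijective on objects. It remains to show that it is fully faithful.

By (2), $\varepsilon$ sends a labelled cospan to the tensor product of its labels. By (4), it preserves the underlying cospan. By (L2), it is bijective on endomorphisms of the unit. Since both categories satisfy (L3), it suffices to show that $\varepsilon$ is bijective on the morphisms over each reduced cospan $s=(A\to X\leftarrow B)$. By (1), the map in question is

$$\otimes\colon\prod_{x\in X}C_{s_x}(c_{A_x},c_{B_x})\longrightarrow C_s(c_A,c_B),
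\qquad s_x=(A_x\to\{x\}\leftarrow B_x).$$

If $X$ is empty, then so are $A$ and $B$, and both sides are points. For the right side this follows from (L2), since a product of $n$ connected endomorphisms of $\mathbf1$ has an apex with $n$ elements.

In general, $s$ is the disjoint union of the reduced cospans $s_x$. So the map is bijective by (L4) and induction on the size of $X$. ∎

## 6. Proof of the theorem

For a properad $Q$, the connected objects of $\mathrm{Env}\,Q$ are the one-letter words, and the connected morphisms are the cospans with a single label. So $\eta\colon Q\to K\mathrm{Env}\,Q$ is an isomorphism, and we identify these two properads.

**Statement 1.** By Lemma 4, restriction to connected objects and morphisms gives isomorphisms of categories
$$\mathbf{SLCC}(\mathrm{Env}\,P,\mathrm{Env}\,Q)\cong\mathbf{Ppd}(P,Q).$$
Restriction respects identities, composition and whiskering. The inverse isomorphisms therefore make $\mathrm{Env}$ a 2-functor $\mathbf{Ppd}\to\mathbf{SLCC}$ that is an isomorphism on hom-categories. Explicitly, $\mathrm{Env}\,F$ applies $F$ to all colours and labels, and $\mathrm{Env}\,\gamma$ is given by (3).

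By Lemma 5, every object $C$ of $\mathbf{SLCC}$ is isomorphic in $\mathbf{SLCC}$ to $\mathrm{Env}\,KC$. So $\mathrm{Env}$ is a strict 2-equivalence.

**Statement 2.** The composite
$$\mathbf{Ppd}(P,Q)\xrightarrow{\ \mathrm{Env}\ }\mathbf{LCC}(\mathrm{Env}\,P,\mathrm{Env}\,Q)\xrightarrow{\ R\ }\mathbf{Ppd}(P,Q)$$
is the identity, and $R$ is an equivalence by Lemma 4. So $\mathrm{Env}$ is an equivalence on hom-categories.

Let $(C,\pi)$ be any labelled cospan category. By Lemma 5, the symmetric monoidal functor $\varepsilon$ is an equivalence of categories. It therefore has a symmetric monoidal quasi-inverse $\delta$, with monoidal isomorphisms $\varepsilon\delta\cong\mathrm{id}$ and $\delta\varepsilon\cong\mathrm{id}$. The isomorphism
$$\pi_{KC}\,\delta\cong\pi\varepsilon\delta\cong\pi$$
makes $\delta$ a 1-cell, and every monoidal isomorphism between 1-cells is a 2-cell. Hence $C$ is equivalent to $\mathrm{Env}\,KC$ in $\mathbf{LCC}$.

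Thus $\mathrm{Env}\colon\mathbf{Ppd}\to\mathbf{LCC}$ is locally an equivalence and surjective up to equivalence, so it is a biequivalence. ∎

## References

[BH] J. Beardsley and P. Hackney, *Labelled cospan categories and properads*, arXiv:2206.00698.

[BS] S. Barkan and J. Steinebrunner, *The equifibered approach to ∞-properads*, arXiv:2211.02576.

[CH] H. Chu and P. Hackney, *On rectification and enrichment of infinity properads*, J. Lond. Math. Soc. (2) 105 (2022), 1418–1517.

[E] D. B. A. Epstein, *Functors between tensored categories*, Invent. Math. 1 (1966), 221–228.

[HRY] P. Hackney, M. Robertson and D. Yau, *Infinity Properads and Infinity Wheeled Properads*, Lecture Notes in Math. 2147, Springer, 2015.

[JS] A. Joyal and R. Street, *The geometry of tensor calculus, I*, Adv. Math. 88 (1991), 55–112.

[K] J. Kock, *Graphs, hypergraphs, and properads*, Collect. Math. 67 (2016), 155–190; arXiv:1407.3744.

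[KM] R. M. Kaufmann and M. Monaco, *Plus constructions, plethysm, and unique factorization categories with applications to graphs and operad-like theories*, arXiv:2209.06121.

[M] S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.

[St] J. Steinebrunner, *The surface category and tropical curves*, arXiv:2111.14757. The conjecture is Conjecture 2.31 of version 1.

[V] B. Vallette, *A Koszul duality for PROPs*, Trans. Amer. Math. Soc. 359 (2007), 4865–4943.
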